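\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}
\newcommand\LL{\mathcal{L}}
\newcommand\eps{\varepsilon}
\newcommand\I{\mathrm{I}}
\newcommand\II{\mathrm{II}}
\newcommand\III{\mathrm{III}}
\newcommand\IV{\mathrm{IV}}
\newcommand\flr[1]{\lfloor #1\rfloor}
\newcommand\ang[1]{\langle #1\rangle}

\title{The associated Askey scheme and Lehmer's denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An Askey scheme with the associated Askey--Wilson polynomials on top is
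constructed and proved complete, solving a problem of Kim and Stanton. It has
$26$ families, eight of them of Lommel type. The Lehmer--Kishore theorem on
quotients of Bessel functions is extended to the associated Askey--Wilson and
Wilson polynomials. A converse is also proved: among bounded nondegenerate
rational recurrences with poles, small denominators of the moments characterize
the associated Askey--Wilson polynomials and five of their limits.
\end{abstract}

\maketitle

\section{Introduction}

Up to powers of $2$, the coefficients of
\begin{equation}\label{eq:bessel}
\frac{J_{\nu+1}(z)}{J_\nu(z)}=\sum_{n\ge1}\sigma_n\,(z/2)^{2n-1}
\end{equation}
are the even power sums of the reciprocal zeros of $J_\nu$. Lehmer
\cite{Lehmer} observed, and Kishore \cite{Kishore} proved, that
\begin{equation}\label{eq:LK}
\sigma_n=\frac{N_n}{D_n},\qquad D_n=\prod_{k=1}^n(\nu+k)^{\flr{n/k}},
\end{equation}
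where $N_n\in\ZZ[\nu]$ has nonnegative coefficients. The $\sigma_n$ are
essentially the moments of the Lommel polynomials, so they are sums over Dyck
paths. The common denominator of the path weights has degree of order $n^2$,
while $D_n$ has degree $n\log n+O(n)$. Thus \eqref{eq:LK} records a large
cancellation.

Kim and Stanton \cite{KS} studied three families of $q$-Lommel polynomials and
obtained two of them as limits of associated Askey--Wilson polynomials. They
asked for an associated Askey scheme which contains these limits
\cite[Problem~8.6]{KS}. This paper constructs that scheme, and shows that it is
tied to \eqref{eq:LK} in both directions.

The scheme is given by the single formula \eqref{eq:master}, which involves a
lattice and two quadratic polynomials $P$ and $R$. Theorem~\ref{thm:closure}
says that it consists of exactly the limits of associated Askey--Wilson
polynomials in which the base tends to $1$ or to a nonzero number that is not a
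root of unity. Eight of its $26$ families have no counterpart in the usual
scheme, and they account for all three $q$-Lommel families.

Lehmer's denominators persist for \eqref{eq:master}, even when $P$ and $R$ have
arbitrary degree (Theorem~\ref{thm:lehmer}). The cause is a reflection
symmetry, and no differential or difference equation is needed. Conversely, for
\emph{any} recurrence whose coefficients are rational in $zq^n$, the common
denominator of the first $n$ moments has degree $An^2+Bn\log n+O(n)$, and $B>0$
forces a reflection symmetry (Theorem~\ref{thm:growth}). Under a nondegeneracy
condition, $A=0$ holds only for \eqref{eq:master}
(Theorem~\ref{thm:converse}). Finally, Kishore's positivity holds for the
associated Askey--Wilson and Wilson polynomials (Theorems~\ref{thm:posq} and
\ref{thm:pos1}).

Many individual members of the scheme are known. The top family is due to Ismail
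and Rahman \cite{IR}. Gupta, Ismail and Masson \cite{GIM} treated the
associated continuous dual $q$-Hahn polynomials and eleven limiting cases,
which belong to our type II. Magnus \cite{Magnus} obtained the top family from
a Riccati equation, and Gr\"unbaum and Haine \cite{GH96,GH97} approached
Askey--Wilson and associated recurrences through operator identities. For
systematic treatments of the ordinary $q$-Askey scheme see \cite{BR,Koo}.
Analogues of \eqref{eq:LK} for $q$-Bessel functions were conjectured by Delest
and F\'edou \cite{DF} and proved by Lalanne \cite{Lalanne} and by Kim and
Stanton \cite{KS0}. Our converse is in the spirit of the trivial monodromy
condition of Duistermaat and Gr\"unbaum \cite{DG} and of the degree growth test
for integrability \cite{BV}. We know of no earlier converse to \eqref{eq:LK}.

Section~\ref{sec:scheme} defines the scheme, and Section~\ref{sec:limits}
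proves that it is complete. The $q$-Lommel polynomials are located in
Section~\ref{sec:bottom}. Lehmer's denominators are established in
Section~\ref{sec:denom}, the converse in Section~\ref{sec:converse}, and
positivity in Section~\ref{sec:pos}. Section~\ref{sec:open} lists the cases
that we do not settle.

Throughout, $q=v^2$, a value of $\log v$ is fixed, and
\[
\delta=v-v^{-1},\qquad \ang{x}=v^x-v^{-x},\qquad [x]=\ang{x}/\delta,\qquad
\{x\}=v^x+v^{-x}.
\]
If $q=1$ we take $v=1$ and $[x]=x$. We call $q$ \emph{admissible} if $q=1$, or
if $q\ne0$ is not a root of unity.

\section{The associated Askey scheme}\label{sec:scheme}

In this section we define the scheme by recurrence coefficients and divide it
into families. The base $q$ is admissible.

A \emph{recurrence} is a pair of complex sequences $(b_n)_{n\ge0}$,
$(\lambda_n)_{n\ge1}$ with all $\lambda_n\ne0$. It defines monic orthogonal
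polynomials by
\[
p_{n+1}(x)=(x-b_n)p_n(x)-\lambda_np_{n-1}(x),\qquad p_{-1}=0,\quad p_0=1.
\]
A \emph{rescaling} replaces $(b_n,\lambda_n)$ by
$(\kappa b_n+\kappa',\kappa^2\lambda_n)$, where $\kappa\ne0$. Limits of
recurrences are taken termwise.

\begin{defn}
A \emph{lattice} is a nonconstant sequence $(y_k)_{k\in\ZZ}$ for which
$y_{k+1}+y_{k-1}-\{1\}y_k$ is independent of $k$. Its \emph{gaps} are
$g_k=y_{k+1}-y_{k-1}$.
\end{defn}

We have $g_{k-1}+g_{k+1}=\{1\}g_k$, and $g_k^2=\Delta(y_k)$ for a polynomial
$\Delta$. Up to affine changes of $y$ and $v\leftrightarrow v^{-1}$ there are
four types of lattice.
\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{base}&y_k&g_k&\Delta(y)\\ \hline
\I&q\ne1&\{\nu+k\}/\delta^2&[\nu+k]&\delta^2y^2-4/\delta^2\\
\II&q\ne1&-v^{-k}/\delta&v^{-k}&\delta^2y^2\\
\III&q=1&(\nu+k)^2/4&\nu+k&4y\\
\IV&q=1&k/2&1&1
\end{array}
\]
At most one gap vanishes. The formulas in the table make sense for complex $k$.

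\begin{defn}\label{def:scheme}
For a lattice $y$ and polynomials $P,R$, put
\begin{equation}\label{eq:master}
e_n=\frac{P(y_{2n+1})}{g_{2n+1}},\qquad
b_n=\frac{e_n+e_{n+1}}{g_{2n+2}},\qquad
\lambda_n=\frac{e_n^2+R(y_{2n+1})}{g_{2n}\,g_{2n+2}}.
\end{equation}
The \emph{associated Askey scheme} with base $q$ consists of the following
recurrences, where $\deg P\le2$ and $\deg R\le2$.
\begin{enumerate}
\item The \emph{regular} members are given by \eqref{eq:master}, with
$g_k\ne0$ for all $k\ge1$.
\item The \emph{resonant} members have $g_r=0$ for some $r\ge1$. They are the
limits of \eqref{eq:master} as $\eps\to0$ when $(y_k,P,R)$ is replaced by
$(y_{k+\eps},P+\tau\eps,R+\tau'\eps)$, with constants $\tau,\tau'$.
\end{enumerate}
\end{defn}

Resonance merely resolves a quotient $0/0$, as in the construction of the para
families \cite{Para}. Put $Q=P^2+\Delta R$, so that
\[
\lambda_n=\frac{Q(y_{2n+1})}{g_{2n}\,g_{2n+1}^2\,g_{2n+2}}.
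\]
A rescaling replaces $(P,Q)$ by $(\kappa P+\kappa'\Delta/\{1\},\kappa^2Q)$, so
the scheme is closed under rescaling. Writing $P[y,y']$ for the divided
difference, we have for $r=2i+2$
\begin{gather}
b_i=\frac{\{1\}P(y_{r-1})}{g_{r-1}g_{r+1}}+\frac{P[y_{r-1},y_{r+1}]}{g_{r+1}},
\label{eq:breg}\\
g_{r+1}^2g_{r+2}\lambda_{i+1}-g_{r-2}g_{r-1}^2\lambda_i=Q[y_{r-1},y_{r+1}].
\label{eq:lreg}
\end{gather}
Neither formula involves $g_r$.

We now sort the members into families. In types I, III and IV let $\I_d$,
$\III_d$ and $\IV_d$ consist of the members with $\deg Q=d$. In type IV we have
$Q=P^2+R$, so $d\ne3$. We split $\I_0$ into $\I_0^+$ and $\I_0^-$ according as
$P$ has equal or opposite values at the two zeros of $\Delta$. In type II,
with $u=q^{n+1/2}$, formula \eqref{eq:master} reads
\begin{equation}\label{eq:typeII}
\begin{aligned}
b_n&=c_0+2c_1q^{n+1}+\{1\}c_2q^{2n+2},\\
\lambda_n&=c_2^2u^4+2c_1c_2u^3+l_2u^2+l_1u+l_0,
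\end{aligned}
\end{equation}
with six free constants. Let $\II_{ij}$ consist of the members for which $u^i$
and $u^j$ are the lowest and highest powers in $\lambda_n$. Here $j\ne3$. This
gives $6+11+5+4=26$ families.

In $18$ families a complex shift of $k$ makes $Q(y_1)=0$, which is the usual
condition $\lambda_0=0$. Table~\ref{tab} labels each of them by a family of
\cite{KLS} that arises in this way, up to $q\leftrightarrow q^{-1}$. The labels
are only for orientation. In the other eight families $Q(y_k)$ has no complex
zero $k$. We say that these are of \emph{Lommel type}.

\begin{table}[ht]
\small
\begin{tabular}{ll|ll}
$\I_4$&Askey--Wilson&$\III_4$&Wilson\\
$\I_3$&big $q$-Jacobi&$\III_3$&continuous Hahn\\
$\I_2$&little $q$-Jacobi&$\III_2$&Jacobi\\
$\I_1$&$q$-Bessel polynomials&$\III_1$&Bessel polynomials\\
$\I_0^+,\ \I_0^-$&Lommel type&$\III_0$&Lommel type\\ \hline
$\II_{04}$&continuous dual $q$-Hahn&$\IV_4$&continuous dual Hahn\\
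$\II_{14}$&big $q$-Laguerre&$\IV_2$&Meixner, Laguerre\\
$\II_{24}$&little $q$-Laguerre&$\IV_1$&Charlier, Hermite\\
$\II_{34}$&Stieltjes--Wigert&$\IV_0$&Lommel type\\
$\II_{02}$&Al-Salam--Chihara&&\\
$\II_{12}$&Al-Salam--Carlitz&&\\
$\II_{01}$&continuous big $q$-Hermite&&\\
$\II_{00},\II_{11},\II_{22},\II_{44}$&Lommel type&&
\end{tabular}
\medskip
\caption{The families of the associated Askey scheme.}\label{tab}
\end{table}

\section{Limits of associated Askey--Wilson polynomials}\label{sec:limits}

In this section we show that the scheme contains every limit of its top family
and nothing else. We then give its arrows.

\begin{defn}\cite{IR}
The \emph{associated Askey--Wilson recurrence} is
\[
b_n=\tfrac12(a+a^{-1}-A_n-C_n),\qquad \lambda_n=\tfrac14A_{n-1}C_n,
\]
where $q\ne0,1$, $abcd\alpha\ne0$, no denominator vanishes, and
\begin{align*}
A_n&=\frac{(1-ab\alpha q^n)(1-ac\alpha q^n)(1-ad\alpha q^n)(1-abcd\alpha q^{n-1})}
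{a(1-abcd\alpha^2q^{2n-1})(1-abcd\alpha^2q^{2n})},\\
C_n&=\frac{a(1-\alpha q^n)(1-bc\alpha q^{n-1})(1-bd\alpha q^{n-1})(1-cd\alpha q^{n-1})}
{(1-abcd\alpha^2q^{2n-2})(1-abcd\alpha^2q^{2n-1})}.
\end{align*}
\end{defn}

\begin{thm}\label{thm:closure}
Let $q$ be admissible. A recurrence is a limit of rescaled associated
Askey--Wilson recurrences, with bases tending to $q$ and all other parameters
varying arbitrarily, if and only if it belongs to the associated Askey scheme
with base $q$. If $q\ne1$, the base may be kept fixed.
\end{thm}

We first put the top family in symmetric form. For nonzero $w_1,\dots,w_4$,
let $\chi_+$ (resp.\ $\chi_-$) be the sum of the monomials
$w_1^{\pm1}w_2^{\pm1}w_3^{\pm1}w_4^{\pm1}$ with an even (resp.\ odd) number of
minus signs, and let $\chi_0=\sum_i(w_i^2+w_i^{-2})$. These are the three
$8$-dimensional characters of type $D_4$, a symmetry familiar from the
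Askey--Wilson algebra \cite{Avatars}.

\begin{prop}\label{prop:AW}
Up to rescaling, the associated Askey--Wilson recurrences are
\begin{equation}\label{eq:AW}
b_n=\frac{\chi_+\{1\}+\chi_-\{m+1\}}{[m][m+2]},\qquad
\lambda_n=\frac{\prod_{i=1}^4(\{m\}+w_i^2+w_i^{-2})}{[m-1][m]^2[m+1]},
\end{equation}
where $m=\nu+2n+1$. This is \eqref{eq:master} on a lattice of type I, with
$P=\chi_++\chi_-\{m\}/2$. Every regular member of $\I_4$ is a rescaling of
\eqref{eq:AW}.
\end{prop}

\begin{proof}
With $\omega=w_1w_2w_3w_4$, any choice of parameters can be written as
\[
a=-v\omega,\qquad (b,c,d)=-\frac{vw_4^2}{\omega}(w_1^2,w_2^2,w_3^2),\qquad
\alpha=-\frac{v^{\nu+1}}{w_4^2}.
\]
Put $z=v^m$ and $\Pi(z)=\omega^{-1}z^{-2}\prod_i(1+w_i^2z)$. Then
\[
\delta^2A_{n-1}=-\frac{\Pi(z)}{[m-1][m]},\qquad
\delta^2C_n=-\frac{\Pi(1/z)}{[m][m+1]}.
\]
Rescaling by $\kappa=2\delta^2$ gives the stated $\lambda_n$.

Write $\Pi(z^{\pm1})=\Pi_0\pm[m]\Pi_1$, where $\Pi_0$ and $\Pi_1$ are
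polynomials in $\{m\}$ of degrees at most $2$ and $1$. Since
$\{m+2\}-\{m\}=\delta^2[m+1]$, the polynomial $\Pi_1$ contributes a constant to
$b_n$. Since $\Pi(\pm1)=\chi_+\pm\chi_-$, the difference $\Pi_0-P$ is a
constant multiple of $[m]^2$, and it also contributes a constant. The total
constant is $0$, because $b_n\to0$ as $z\to0$. Also
$Q=\Pi_0^2-[m]^2\Pi_1^2\equiv P^2\pmod\Delta$.

Conversely, rescale a regular member of $\I_4$ so that $Q$ is monic in $\{m\}$,
and choose the $w_i$ from its zeros. At $\{m\}=\pm2$ the value of $P$ is
$\chi_+\pm\chi_-$ up to sign. The substitutions $w_1\to w_1^{-1}$ and
$w_1\to-w_1$ realize all four pairs of signs. What remains of $P$ is a multiple
of $\Delta$, and a translation removes it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
A lattice is determined by $v,y_0,y_1,y_2$, and \eqref{eq:master} is continuous
in these numbers and in $P,R$ wherever its denominators are nonzero. For each
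admissible $q\ne1$, the data outside countably many hypersurfaces give regular
members of $\I_4$. Hence every regular member is a limit of the required kind.
Resonant members are limits of regular ones, so the same holds for them.

Conversely, let $(b_n,\lambda_n)$ be such a limit. By
Proposition~\ref{prop:AW} it is a limit of recurrences \eqref{eq:master} with
data $(v^{(j)},y^{(j)},P^{(j)},R^{(j)})$, and we may assume $v^{(j)}\to v$.
Normalize the lattices by $y_0=0$ and $|y_1|^2+|y_2|^2=1$. Along a subsequence
they converge to a lattice $y$ with base $q$. Choose $n_0\ge1$ so that
$g_k\ne0$ and the $y_k$ are distinct for $k\ge2n_0$.

On the lattice $y$ the linear map $P\mapsto(b_n)_{n\ge n_0}$ is injective.
Indeed, if these $b_n$ vanish then $e_n=(-1)^ne$ for a constant $e$. As $e_n$
is rational in $q^n$ or in $n$, this forces $e=0$ and so $P=0$. Finitely many
$n$ already give an injective map, and the corresponding maps for $y^{(j)}$
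converge to it. Therefore $P^{(j)}$ converges to some $P$. Three values of
$\lambda_n$ then show that $R^{(j)}$ converges to some $R$. If $g_k\ne0$ for
all $k\ge1$, the limit is a regular member.

Suppose that $g_r=0$ with $r=2i+1\ge1$. Then $e_i=g_{2i+2}b_i-e_{i+1}$ has a
finite limit $e$, so $P(y_r)=0$. The data $(y,P,R,e)$ determine the limit
through \eqref{eq:master}. The zero of $g_{r+\eps}$ at $\eps=0$ is simple, so a
suitable $\tau$ in Definition~\ref{def:scheme} produces the value $e$.

Suppose that $g_r=0$ with $r=2i+2\ge2$. As $\lambda_{i+1}$ is finite,
$Q(y_{r+1})=0$. By \eqref{eq:breg} and \eqref{eq:lreg}, the data $(y,P,R)$ and
the value of $\lambda_{i+1}$ determine the limit. A suitable $\tau'$ produces
this value. In both cases the limit is a resonant member.
\end{proof}

\begin{remark}
In \cite{KS} the coefficient $b_0$ is left free. The theorem remains true if
$b_0$ is ignored on both sides. Its convergence was used only for $r=1$, where
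$e_0$ affects no other coefficient.
\end{remark}

Write $F\to F'$ if every regular member of $F'$ is a limit of members of $F$.

\begin{prop}\label{prop:arrows}
The scheme has the following arrows.
\begin{enumerate}
\item $\I_4\to\dots\to\I_1\to\I_0^\pm$, \ $\III_4\to\dots\to\III_0$, \ and
$\I_d\to\III_d$.
\item $\I_d\to\II_{4-d,4}$ (from $\I_0^+$ if $d=0$), \
$\II_{04}\to\dots\to\II_{44}$, \ $\II_{04}\to\IV_4$, \ and $\III_4\to\IV_4$.
\item $\II_{i4}\to\II_{i2}$ for $i\le2$, \ and $\IV_4\to\IV_2$.
\item $\II_{ij}\to\II_{i+1,j}$ and $\II_{ij}\to\II_{i,j-1}$ for $i<j\le2$, \
$\IV_2\to\IV_1\to\IV_0$, \ and $\II_{ij}\to\IV_{j-i}$ for $i\le j\le2$.
\end{enumerate}
\end{prop}

\begin{proof}
Regard $P,R,\Delta$ as binary quadratic forms and $Q$ as a binary quartic. The
only constraint on $(y,P,Q)$ is that $\Delta$ divide $Q-P^2$. In (1) the target
has a $\Delta$ with distinct zeros. In (2) it has a double zero at which
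$Q\ne0$. In both cases $P$ can follow any small deformation of $y$ and $Q$, by
interpolating nearby square roots of $Q$ at the zeros of $\Delta$; in (2) one
uses an analytic branch of $\sqrt Q$. Within a type, add $\eps y^{d+1}$ to a
$Q$ of degree $d$. Between types, fix $Q$ and use the lattices
\[
[(\nu+k)/2]^2,\qquad v^{-k}+\eps v^k,\qquad (1-v^{-k})/\delta,\qquad
k/2+\eps k^2 .
\]
For (3), let $c_2\to0$ in \eqref{eq:typeII}, or let the leading coefficient of
$P$ tend to $0$. In (4) the coefficients $b_n$ and $\lambda_n$ are independent
polynomials in $u$ or in $n$. One lets a coefficient tend to $0$, or uses
$(1-u)/(1-q)\to n+\frac12$.
\end{proof}

\section{$q$-Lommel polynomials and the bottom of the scheme}\label{sec:bottom}

In this section we identify the families of Lommel type. If
$p_{k+1}=xp_k-\Lambda_kp_{k-1}$, then the polynomials $p_{2n+1}(\sqrt x)/\sqrt x$
have the recurrence
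\[
b_n=\Lambda_{2n+1}+\Lambda_{2n+2},\qquad \lambda_n=\Lambda_{2n}\Lambda_{2n+1}.
\]
We call it the \emph{odd part} of $\Lambda$.

\begin{prop}\label{prop:eight}
Up to rescaling, the regular members of the eight families of Lommel type are
as follows, where $m=\nu+2n+1$ and $a\in\CC$.
\[
\begin{array}{ll}
\I_0^+,\ \III_0:&\text{the odd part of }\Lambda_k=1/([\nu+k][\nu+k+1]);\\[3pt]
\I_0^-:&\text{the odd part of }\Lambda_{2n}=\dfrac{v^m}{[m-1][m]},\
\Lambda_{2n+1}=\dfrac{v^{-m}}{[m][m+1]};\\[9pt]
\II_{44}:&\text{the odd part of }\Lambda_k=q^k;\\[3pt]
\II_{jj}\ (j\le2):&b_n=aq^n,\quad\lambda_n=q^{jn};\\[3pt]
\IV_0:&b_n=an,\quad\lambda_n=1.
\end{array}
\]
\end{prop}

\begin{proof}
In the first two lines we may take $Q=1$, with $P=1$ and $P=\{m\}/2$
respectively. Then $[m][m+2]b_n$ equals $\{1\}$ or $\{m+1\}$. These are the
stated odd parts, because
\[
[m]+[m+2]=\{1\}[m+1],\qquad v^{-m}[m+2]+v^{m+2}[m]=\{m+1\}[m+1].
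\]
The other lines are read from \eqref{eq:typeII} and \eqref{eq:master}.
\end{proof}

Let $h_n(x;c,q)$, $p_n(x;c,q)$ and $r_n(x;c,q)$ be the classical, even-odd and
type $R_I$ $q$-Lommel polynomials of \cite[Section~2]{KS}.

\begin{cor}
Put $c=q^{\nu+1}$.
\begin{enumerate}
\item The odd parts of $h_n(x;c,q)$ and $p_n(x;c,q)$ are the families $\I_0^+$
and $\I_0^-$. Apart from $b_0$, their even parts are the same families with
$\nu-1$ in place of $\nu$.
\item We have $(c;q)_n\,r_n(x;c,q)=\pi_n(x;cx)$, where $\pi_n(x;a)$ is the
member of $\II_{22}$ with $b_n=(1+a)q^n$ and $\lambda_n=aq^{2n-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
The coefficients $\lambda_k$ of $h_n$ and $p_n$, multiplied by $v\delta^2$ and
$v^{\nu+2}\delta^2$ respectively, are the first two sequences $\Lambda_k$ in
Proposition~\ref{prop:eight}. The even parts are computed in the same way as
the odd parts. For (2), multiply the recurrence for $r_{n+1}$ by $(c;q)_{n+1}$.
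\end{proof}

The families $\I_0^\pm$ are the limits of \eqref{eq:AW} for
$w=(T,T,T,T^{\pm1})$ and $T\to\infty$. So the two orthogonal $q$-Lommel
families correspond to the two half-spin characters. The continued fraction of
$\II_{22}$ is the one for parallelogram polyominoes \cite{BMV}, and $\II_{44}$
comes from the Rogers--Ramanujan continued fraction. The family $\II_{00}$ was
studied by Ismail and Mulla \cite{IM}, and $\IV_0$ consists of the Lommel
polynomials as functions of their order \cite{Maki}.

\section{Moments and their denominators}\label{sec:denom}

In this section we extend Lehmer's denominators to \eqref{eq:master}. Put
\[
M_h(t)=\cfrac{1}{1-b_ht-\cfrac{\lambda_{h+1}t^2}{1-b_{h+1}t-\cdots}},\qquad
M_0(t)=\sum_{n\ge0}\mu_nt^n .
\]
The moment $\mu_n$ is the usual sum over weighted Motzkin paths. For a lattice
of type I or III we regard $\nu$ as a variable and set
\[
\sigma_n=\frac{\mu_{n-2}}{[\nu+1]^2[\nu+2]}\quad(n\ge2),\qquad
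D_n=\prod_{k=1}^n[\nu+k]^{\flr{n/k}} .
\]
For type III with $P=1$ and $R=0$, these are the $\sigma_n$ of
\eqref{eq:bessel}.

\begin{thm}\label{thm:lehmer}
Let $q$ be admissible and let $P,R\in\CC[y]$ have arbitrary degrees. For the
recurrence \eqref{eq:master}, the product $D_n\sigma_n$ is a Laurent polynomial
in $v^\nu$ in type I, and a polynomial in $\nu$ in type III.
\end{thm}

We need some standard facts on continuants. Let $H$ be the tridiagonal matrix
with $H_{nn}=b_n$, $H_{n,n+1}=1$ and $H_{n,n-1}=\lambda_n$. Let $K(i,j)$ be the
minor of $1-tH$ on the indices $i,\dots,j$, with $K(i,i-1)=1$. Fix a
\emph{block} of indices $i,\dots,j$, and put $X_i=0$,
\[
X_h=\lambda_it^2\,\frac{K(h,i-2)}{K(h,i-1)}\quad(h<i),\qquad
Y=\lambda_{j+1}t^2M_{j+1}.
\]
So $X_h$ is a finite continued fraction which runs to the left of the block
through $i-h$ levels, and $Y$ runs to the right. Let $W_h$ be the determinant
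$K(i,j)$ with $X_h$ subtracted from its first diagonal entry and $Y$ from its
last.

\begin{lem}\label{lem:block}
We have $M_iM_{i+1}\cdots M_j=1/W_i$, and for $h<i$
\[
M_h=\frac{K(h+1,i-1)}{K(h,i-1)}\cdot\frac{W_{h+1}}{W_h},\qquad
X_h-X_{h+1}=\frac{\lambda_{h+1}\cdots\lambda_i\,t^{2(i-h)}}{K(h,i-1)K(h+1,i-1)} .
\]
\end{lem}

\begin{proof}
Taking Schur complements gives $K(h,L)/K(j+1,L)\to K(h,i-1)W_h$ as
$L\to\infty$. Also $K(h+1,L)/K(h,L)\to M_h$. This proves the first two
formulas. The third is the difference of consecutive convergents.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lehmer}]
The gaps $g_r=[\nu+r]$ have simple zeros, and different gaps have no common
zero. Fix $r\ge1$ and a zero of $\eps=g_r$, and let $\OO$ be the local ring
there. We must show that the pole of $\sigma_n$ has order at most $\flr{n/r}$.

If $r=1$, only $b_0$ is singular. If $r=2$, only $\lambda_1$ is singular, by
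\eqref{eq:breg}. These poles are simple, and the claim follows from the Motzkin
path expansion.

Let $r\ge3$. Modulo $\eps$ we have $y_{r+1}\equiv y_{r-1}$, and therefore
\begin{equation}\label{eq:mirror}
y_{r+k}\equiv y_{r-k},\qquad g_{r+k}\equiv-g_{r-k}\qquad(k\in\ZZ).
\end{equation}
So, modulo $\eps$, reflection in $r$ preserves the nonsingular $b_n$ and
$\lambda_n$ and changes the sign of the nonsingular $e_n$. We claim that
$M_0=W_1/W_0$ up to a unit of $\OO[[t]]$, where
\begin{equation}\label{eq:class}
W_h\in\OO[[t]]+\eps^{-1}t^{r-2h}\OO[[t]]\qquad(h=0,1).
\end{equation}

If $r=2i+2$, take the block $\{i\}$. Then $W_h=1-b_it-X_h-Y$, and $b_i\in\OO$
by \eqref{eq:breg}. By \eqref{eq:mirror} we have
$\eps\lambda_i\equiv-\eps\lambda_{i+1}$, and the next $i-h$ levels of $X_h$ and
$Y$ agree modulo $\eps$. Hence $\eps(X_h+Y)$ vanishes modulo
$(\eps,t^{2(i-h)+2})$. This is \eqref{eq:class}.

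If $r=2i+3$, take the block $\{i,i+1\}$. The only singular quantity is
$e=e_{i+1}$. With $U=g_{r-1}(1-X_h)-e_it$ and $V=g_{r+1}(1-Y)-e_{i+2}t$ we have
\begin{align*}
g_{r-1}g_{r+1}W_h&=(U-et)(V-et)-(e^2+R(y_r))t^2\\
&=UV-R(y_r)t^2-et(U+V).
\end{align*}
By \eqref{eq:mirror}, $U+V\equiv g_{r+1}(X_h-Y)\equiv0$ modulo
$(\eps,t^{2(i-h)+2})$, which again gives \eqref{eq:class}. When $r=3$ this
applies to $W_0$, and we take $W_1=1-b_1t-Y$.

By \eqref{eq:class}, the coefficient of $t^k$ in $1/W_0$ has a pole of order at
most $\flr{k/r}$. So the pole of $\mu_{n-2}$ has order at most
$1+\flr{(n-r)/r}=\flr{n/r}$.
\end{proof}

\section{A converse to Lehmer's theorem}\label{sec:converse}

In this section $q\ne0$ is not a root of unity, $b(z)$ and $\lambda(z)\ne0$ are
arbitrary rational functions, and
\[
b_n=b(zq^n),\qquad\lambda_n=\lambda(zq^n)\qquad(n\in\ZZ).
\]
Let $d_n(z_0)$ be the largest order of a pole of $\mu_0,\dots,\mu_n$ at $z_0$,
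and put $E(n)=\sum_{z_0\in\CC^*}d_n(z_0)$. Apart from powers of $z$, this is
the degree of the least common denominator of these moments. An orbit
$z_0q^{\ZZ}\subset\CC^*$ is \emph{singular} if it contains a pole of $b$ or
$\lambda$.

Our first result says that Lehmer's pattern is the only possibility between no
poles and poles of linear order.

\begin{thm}\label{thm:growth}
For each singular orbit $z_0q^{\ZZ}$, exactly one of the following holds,
uniformly for large $k$ and $n\ge2k$:
\begin{enumerate}
\item[(a)] $d_n(z_0q^{-k})=0$;
\item[(b)] $d_n(z_0q^{-k})=n/(2k+c)+O(1)$, for an integer $c$;
\item[(c)] $d_n(z_0q^{-k})=s(n-2k)+O(1)$, for a rational number $s>0$.
\end{enumerate}
In case \textup{(b)}, $\lambda$ has exactly two more poles than zeros on the
orbit, counted with multiplicity, and for some $\kappa\in z_0^2q^{\ZZ}$
\begin{equation}\label{eq:sym}
\lambda(\kappa/z)=\lambda(z),\qquad b(\kappa/(qz))=b(z).
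\end{equation}
Moreover $E(n)=An^2+Bn\log n+O(n)$, where $4A$ is the sum of the numbers $s$
and $2B$ is the number of orbits in case \textup{(b)}.
\end{thm}

\begin{thm}\label{thm:converse}
Suppose that there is a singular orbit, and that $\lambda$ has no zero on any
singular orbit. The following are equivalent.
\begin{enumerate}
\item $E(n)=o(n^2)$.
\item $M_0(t)=F(t)J(qz;t)/J(z;t)$ for some $F\in1+t\,\CC[[t]]$ and
$J\in1+t\,\CC(z)[[t]]$.
\item For some $N\ge1$ and some polynomials $P,R$, the recurrence is
\eqref{eq:master} on the lattice of type I with base $q^N$, with $(v^N)^\nu$ a
constant multiple of $z^N$.
\end{enumerate}
If these hold, then $b$ and $\lambda$ are finite at $0$ and $\infty$ if and
only if $\deg P\le2$ and $\deg R\le2$. In that case the recurrence lies in the
associated Askey--Wilson family $\I_4$ or in one of
$\I_3,\I_2,\I_1,\I_0^+,\I_0^-$.
\end{thm}

Condition (2) says that the moment generating function has the shape of
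\eqref{eq:bessel}. The proofs use three lemmas. Let $\OO$ be the local ring at
$z_0$, and write $z=z_0(1+\eps)$. For $f\in\CC(z)[[t]]$, let $o_n(f)\ge0$ be
the largest order of a pole at $z_0$ among the coefficients of $t^0,\dots,t^n$.
It is unchanged when $f$ is multiplied by a unit of $\OO[[t]]$.

\begin{lem}\label{lem:slope}
Let $f=1+\sum_{i\ge1}f_it^i$, where $f_i$ has a pole of order $a_i$ and
$0\le a_i\le a$. Put $s(f)=\max_i a_i/i$. Then
$s(f)n-a\le o_n(1/f)\le s(f)n$.
\end{lem}

\begin{proof}
We may assume $s=s(f)>0$. After the substitution $t=\eps^st'$ the coefficients
of $f$ have no poles, which gives the upper bound. At $\eps=0$ the series
becomes a polynomial in $t'$ of degree $d$, where $1\le d\le a/s$. The
reciprocal of this polynomial cannot have $d$ consecutive zero coefficients.
This gives the lower bound.
\end{proof}

The \emph{tails} of a complex recurrence are the series
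$\xi_n=x-b_n-\lambda_{n+1}/\xi_{n+1}$ in $\CC((1/x))$. They are irrational, and
the step from one tail to the next is a M\"obius map in $GL_2(\CC[x])$. The
next lemma is a form of Serret's theorem; compare \cite{Schmidt}.

\begin{lem}\label{lem:serret}
Suppose that the tails of two recurrences satisfy $\xi'_0=T\xi_0$ with
$T\in GL_2(\CC[x])$. Compose $T$ with the steps to get $\xi'_i=T_{ij}\xi_j$.
Then $T_{ij}$ is a scalar matrix for some $i$ and $j$.
\end{lem}

\begin{proof}
Let $(C,D)$ be the second row of $T$. For large $j$, the entries of the second
row of $T_{0j}$ have the same degrees as $C\xi_0+D$ times two consecutive
denominators of convergents of $\xi_0$. So we may assume that $T$ has rows
$(A,B)$ and $(C,D)$ with $\deg C>\deg D$.

Then $\xi_0'-A/C$ has negative degree, so $\xi'_0$ and $A/C$ have the same
polynomial part. Passing to $\xi'_1$ therefore replaces $C$ by a constant
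multiple of the remainder of $A$ modulo $C$. As the determinant is constant,
the inequality $\deg C>\deg D$ persists while $C\ne0$. Eventually $C=0$, and
$\xi'_i$ is a constant multiple of $\xi_j$ plus a polynomial. One more step on
each side gives a diagonal matrix. It is scalar, since every tail has leading
term $x$.
\end{proof}

\begin{lem}\label{lem:toda}
Let $(\dot b_n,\dot\lambda_n)$ be a first-order variation of a complex
recurrence, and let $S=1/\xi_0$. If $\dot S=\alpha+\beta S+\gamma S^2$ with
$\alpha,\beta,\gamma\in\CC[x]$, then there is a polynomial $f$ such that
\[
\dot\lambda_n/\lambda_n=f(H)_{nn}-f(H)_{n-1,n-1}\qquad\text{for all large }n.
\]
\end{lem}

\begin{proof}
Let $\LL$ be the moment functional and
$h_k=\LL(p_k^2)=\lambda_1\cdots\lambda_k$. Let $r_k$ be $p_kS$ minus its
polynomial part. Differentiating $S=((x-H)^{-1})_{00}$ gives
\[
\partial S/\partial b_k=r_k^2/h_k,\qquad
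\partial S/\partial\lambda_k=r_kr_{k-1}/h_k .
\]
These are quadratic in $S$. Their leading coefficients $p_k^2/h_k$ and
$p_kp_{k-1}/h_k$ form a basis of $\CC[x]$. So after changing finitely many
$\dot b_k$ and $\dot\lambda_k$ we have $\dot S=\alpha+fS$ with polynomials
$\alpha,f$. This means that $\dot\LL(\phi)=\LL(f\phi)$ for all polynomials
$\phi$. By orthogonality $\dot h_n=\LL(fp_n^2)=h_nf(H)_{nn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Move $z_0$ along its orbit and choose $\ell\ge3$ so that $b_n\in\OO$ unless
$1\le n\le\ell$, and $\lambda_n$ is a unit of $\OO$ unless $2\le n\le\ell$. We
use the block $1,\dots,\ell$. Then $W_h=U-X_hV$, where
\[
U=K(1,\ell)-YK(1,\ell-1),\qquad V=K(2,\ell)-YK(2,\ell-1).
\]
Let $a\ge0$ be the largest order of a pole in these four continuants. Let $X$
and $W=U-XV$ be the limits of $X_h$ and $W_h$ as $h\to-\infty$.

\emph{Step 1: orders of poles.}
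We have $d_n(z_0q^{-k})=o_n(M_{-k})$. For $k\ge1$, Lemma~\ref{lem:block} gives
units $u_1,u_2,u_3$ of $\OO[[t]]$ with
\begin{equation}\label{eq:Wk}
M_{-k}=u_1\bigl(1+u_2t^{2k+2}V/W_{-k}\bigr),\qquad W_{-k}=W+u_3t^{2k+4}V .
\end{equation}
There is no serious cancellation in $V/W_{-k}$. Indeed
\[
K(2,\ell-1)U-K(1,\ell-1)V=-\lambda_2\cdots\lambda_\ell\,t^{2\ell-2},
\]
and dividing by $W_{-k}$ and using $U=W_{-k}+X_{-k}V$ gives
\[
o_{n-2\ell+2}(1/W_{-k})-O(1)\le o_n(V/W_{-k})\le o_n(1/W_{-k})+a .
\]
By Lemma~\ref{lem:slope}, uniformly for $1\le k\le n/2$,
\begin{equation}\label{eq:order}
d_n(z_0q^{-k})=s(W_{-k})\,(n-2k)+O(1).
\end{equation}
If $W\notin\OO[[t]]$, then $s(W_{-k})=s(W)>0$ for large $k$, and we are in case
(c). If $a=0$, we are in case (a). It remains to treat $W\in\OO[[t]]$ with
$a\ge1$.

\emph{Step 2: the reflection.}
Put $x=1/t$, $\xi_0=\lambda_{\ell+1}/(xY)$ and $\xi'_0=\lambda_1/(xX)$. These
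are the continued fractions read to the right from $\ell+1$ and to the left
from $0$. Expanding $W$ gives
\[
\eps^ax^\ell\xi_0\xi_0'\,W=\xi'_0(C\xi_0+D)-(A\xi_0+B),
\]
where $T=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ has entries
in $\OO[x]$, is nonzero modulo $\eps$, and has determinant
$-\eps^{2a}\lambda_1\cdots\lambda_{\ell+1}$. The left side vanishes modulo
$\eps^a$. If $T$ had rank one modulo $\eps$, the right side would factor, and
$\xi_0$ or $\xi'_0$ would be rational in $x$ at $\eps=0$. So $\det T$ is a
unit. Thus
\begin{equation}\label{eq:net}
\lambda\text{ has }2a\text{ more poles than zeros on the orbit,}
\end{equation}
and $\xi'_0=T\xi_0$ in $(\OO/\eps^a)((1/x))$.

By Lemma~\ref{lem:serret}, some $T_{ij}$ is scalar modulo $\eps$. Then
$\xi'_i=\xi_j$ at $z=z_0$. So for some integer $L$ we have $b_{L-n}=b_n$ and
$\lambda_{L+1-n}=\lambda_n$ at $z=z_0$, for all large $n$. As $b$ and $\lambda$
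are rational, \eqref{eq:sym} holds with $\kappa=z_0^2q^{L+1}$.

\emph{Step 3: $a=1$.}
Suppose that $a\ge2$, and work modulo $\eps^2$. By \eqref{eq:sym}, $\xi'_i$ is
obtained from $\xi_j$ by replacing $z=z_0(1+\eps)$ by
$z_0^2/z\equiv z_0(1-\eps)$. On the other hand $\xi'_i\equiv T_{ij}\xi_j$, and
up to a scalar $T_{ij}\equiv1+\eps T'$ for a matrix $T'$ over $\CC[x]$. So the
derivative $z\,\partial\xi_j/\partial z$ at $z_0$ is a quadratic polynomial in
$\xi_j$ over $\CC[x]$, and the same holds for $1/\xi_j$.

Apply Lemma~\ref{lem:toda} to this tail. For large $n$ the entry $f(H)_{nn}$ is
a fixed rational function of $z_0q^n$. Hence
\[
z\lambda'(z)/\lambda(z)=G(z)-G(z/q)
\]
for some rational $G$. The residues of $(G(z)-G(z/q))\,dz/z$ on an orbit add up
to $0$. This contradicts \eqref{eq:net}.

So $a=1$. Since $T$ is invertible modulo $\eps$ and $\xi_0$ is irrational,
$A\xi_0+B\not\equiv0$. That is, $V$ has a pole. If it first occurs in the
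coefficient of $t^{i_0}$, then $s(W_{-k})=1/(2k+4+i_0)$ by \eqref{eq:Wk}, and
\eqref{eq:order} gives (b).

Finally, $d_n(z_0q^{-k})$ vanishes for $k<-\ell$ and for $k>n/2$, and it is
$O(n)$ for each fixed $k$. Summing over $k$, an orbit contributes $O(n)$,
$\frac12n\log n+O(n)$ or $\frac14sn^2+O(n)$ to $E(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By the preceding proof, (1) holds if and only if $W\in\OO[[t]]$ on every
singular orbit.

By Lemma~\ref{lem:block}, $\prod_{|h|\le k}M_h$ is a unit divided by $W_{-k}$
for $k\ge\ell$. So (1) says that, for each coefficient $f(z)$ of $\log M_0$ and
each $z_0\in\CC^*$, the sum $\sum_{|h|\le k}f(zq^h)$ has no pole at $z_0$ for
large $k$. This holds if and only if $f(z)=\phi(qz)-\phi(z)+\text{constant}$
for a rational $\phi$; compare \cite{CS}. Indeed, modulo such differences all
polar parts on an orbit can be moved to $z_0$, and $z^i$ is a difference for
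$i\ne0$. Hence (1) and (2) are equivalent. Theorem~\ref{thm:lehmer} shows that
(3) implies (1).

Assume (1). The maps $z\mapsto\omega z$ which fix both $b$ and $\lambda$ form a
finite cyclic group, of order $N$ say. Replacing $(z,q)$ by $(z^N,q^N)$
preserves the hypotheses, so we may assume $N=1$.

Consider a singular orbit. It contains no zero of $\lambda$. If $a=0$, then
$\lambda_2\cdots\lambda_\ell\in\OO$ by the determinant identity in Step 1, so
$\lambda$ has no pole there. If $a=1$, it has exactly two. Let $s>0$ be the
least number such that no $\eps^sb_n$ or $\eps^{2s}\lambda_n$ has a pole, and
let $\bar b_n,\bar\lambda_n$ be their values at $\eps=0$. Put $t=\eps^st'$ and
then $\eps=0$. The series $X$ and $Y$ become $0$, and $W$ becomes $1$. So the
continuant of the $\bar b_n,\bar\lambda_n$ equals $1$. It factors at each
vanishing $\bar\lambda_n$, and every factor equals $1$.

A factor of size one has $\bar b_n=0$. Hence some $\bar\lambda_n\ne0$, the
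orbit is in case (b), and $s$ is $\frac12$ or $1$. A factor of size two has
$\bar b_{n-1}=-\bar b_n$ and $\bar\lambda_n=-\bar b_n^2\ne0$, which is
impossible for $s=\frac12$. So the poles on the orbit have one of two forms:
\begin{enumerate}
\item[(i)] $\lambda$ has simple poles at $z_1$ and $qz_1$, and $b$ has no pole;
\item[(ii)] $\lambda$ has a double pole at $z_1$, $b$ has simple poles at $z_1$
and $z_1/q$, and $\lambda+b^2$ has at most a simple pole at $z_1$.
\end{enumerate}

Since $N=1$, the constant $\kappa$ in \eqref{eq:sym} is unique. Scale $z$ so
that $\kappa=1$. Then $z\mapsto1/z$ preserves each singular orbit and the poles
of $\lambda$ on it. So $z_1=\pm v^{-1}$ in (i), and $z_1=\pm1$ in (ii). Write
$z=v^m$ with $m=\nu+1$. It follows that $Q=[m-1][m]^2[m+1]\lambda$ is a
polynomial in $\{m\}$, and $[m][m+2]b$ is a polynomial in $\{m+1\}$. Thus $b$
is a linear combination of
\[
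\frac{\{1\}}{[m][m+2]},\qquad\frac{\{m+1\}}{[m][m+2]},\qquad
\{j\}\frac{[j(m+1)]}{[m+1]}\quad(j\ge1).
\]
These are the values of $b_0$ in \eqref{eq:master} for $P=1$, $\{m\}/2$ and
$[m][jm]$. So $b$ comes from a polynomial $P$.

At each of $z=\pm1$ we have $Q=P^2$. This is the last condition in (ii) if
there is a pole, and otherwise both sides vanish. Hence $\Delta$ divides
$Q-P^2$, which proves (3). The displayed list shows that $b$ is finite at $0$
and $\infty$ exactly when $\deg P\le2$. In that case $\lambda$ is finite there
exactly when $\deg R\le2$.
\end{proof}

\section{Positivity of the numerators}\label{sec:pos}

In this section we extend Kishore's theorem to the top of the scheme, for
$q\ne1$ and for $q=1$.

\begin{thm}\label{thm:posq}
For the associated Askey--Wilson recurrence \eqref{eq:AW}, the numerator
$D_n\sigma_n$ is a polynomial with nonnegative integer coefficients in
\[
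[\nu],\qquad v^{\pm1},\qquad v^{\pm\nu},\qquad w_1^{\pm1},\dots,w_4^{\pm1},
\qquad\delta^2=q-2+q^{-1}.
\]
\end{thm}

\begin{thm}\label{thm:pos1}
Let $p$ be a constant, let $\beta$ and $\rho$ be even polynomials of arbitrary
degrees, and with $m=\nu+2n+1$ let
\[
b_n=\beta(m+1)+\frac{2p}{m(m+2)},\qquad
\lambda_n=\frac{p^2+m^2\rho(m)}{(m-1)m^2(m+1)} .
\]
Then $D_n\sigma_n$ is a polynomial with nonnegative integer coefficients in
$\nu$, $p$ and the coefficients of $\beta$ and $\rho$.
\end{thm}

The associated Wilson family $\III_4$ is the case $p=a_1a_2a_3a_4$,
$\beta(s)=2s^2$ and $p^2+m^2\rho(m)=\prod_i(m^2+a_i^2)$. Kishore's theorem is
the case $p=1$, $\beta=\rho=0$.

Following Kishore, we deduce both theorems from quadratic recurrences. Since
$\flr{i/k}+\flr{j/k}\le\flr{(i+j)/k}$, the quotients
\begin{equation}\label{eq:floor}
\frac{D_n}{[\nu+n]D_i},\qquad\frac{D_n}{[\nu+n]D_iD_{n-i}}\qquad(1\le i<n)
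\end{equation}
are products of factors $[\nu+k]=v^k[\nu]+v^{-\nu}[k]$. The first proof uses an
explicit form of the Riccati equation of Magnus \cite{Magnus}, which we verify
directly.

\begin{proof}[Proof of Theorem~\ref{thm:posq}]
For the moment divide $b_n$ by $\delta^2$ and $\lambda_n$ by $\delta^4$. With
$e_n=(\chi_++\chi_-\{m\}/2)/\ang m$ we then have
\[
\ang{m+1}b_n=e_n+e_{n+1},\qquad
\ang{m-1}\ang{m+1}\lambda_n=e_n^2+\{2m\}+\chi_0\{m\}+\text{constant}.
\]
Put $x=\zeta+\zeta^{-1}$, and expand $S_n=1/(x-b_n-\lambda_{n+1}S_{n+1})$ as a
power series $\zeta+\cdots$. A superscript $\pm$ means that $\zeta$ is replaced
by $v^{\pm1}\zeta$. Define
\begin{gather*}
\Omega=-\frac{\chi_-(1+\zeta^2)/2+\chi_0\zeta}{1-\zeta^2},\qquad
\mathcal C_n=\ang{m+1},\qquad\mathcal D_n=\ang{m-1}\lambda_n,\\
\mathcal A_n=v^m\zeta^{-1}-v^{-m}\zeta-e_n+\Omega,\qquad
\mathcal B_n=v^{-m}\zeta^{-1}-v^m\zeta+e_n+\Omega .
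\end{gather*}
Then $\mathcal D_{n+1}=\mathcal C_n\lambda_{n+1}$ and
\[
\mathcal A_{n+1}=\mathcal B_n+\mathcal C_n(x^--b_n),\qquad
\mathcal B_{n+1}=\mathcal A_n-\mathcal C_n(x^+-b_n).
\]
Up to terms independent of $n$, the product $\mathcal A_n\mathcal B_n$ equals
$-e_n^2-\{2m\}-\chi_0\{m\}$. So
$\mathcal A_n\mathcal B_n+\mathcal C_n\mathcal D_n$ is independent of $n$.
These four facts show that the power series
\[
\mathcal E_n=\mathcal A_nS_n^+-\mathcal B_nS_n^--\mathcal C_n
-\mathcal D_nS_n^+S_n^-
\]
satisfies $\mathcal E_n=\lambda_{n+1}S_n^+S_n^-\mathcal E_{n+1}$. Iterating
gives $\mathcal E_0=0$.

From now on $m=\nu+1$. Write
$S_0=D_2\sum_{n\ge2}\delta^{4-2n}f_n\zeta^{n-1}$, so that $f_2=1/D_2$. For
$n\ge3$ the coefficient of $\zeta^{n-2}$ in $\mathcal E_0$ gives
\begin{equation}\label{eq:frec}
\begin{aligned}
{}[\nu+n]f_n={}&\frac{\chi_+\{n-2\}+\chi_-\{\nu+n-1\}}{[\nu+1]}f_{n-1}
+\sum_{i=2}^{n-2}\delta^{2n-2i}\chi^{(n-i)}[i-1]f_i\\
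&+Q_0\sum_{i=2}^{n-2}v^{2i-n}f_if_{n-i}-\delta^4[\nu-n+4]f_{n-2}.
\end{aligned}
\end{equation}
Here $Q_0=\prod_i(\{m\}+w_i^2+w_i^{-2})$, the symbol $\chi^{(k)}$ is $\chi_0$
for even $k$ and $\chi_-$ for odd $k$, and the last term is absent for $n=3$.

Call an expression \emph{positive} if it has the form stated in the theorem.
For $n\ge4$, combine the last term of \eqref{eq:frec} with the terms
$f_2f_{n-2}$ of the quadratic sum. Put $\theta=1$ if $n=4$, and
$\theta=\{n-4\}$ if $n>4$. The total coefficient of $f_2f_{n-2}$ is
\begin{multline*}
Q_0\theta-\ang m^2\ang{m+1}\ang{m-n+3}\\
=\bigl(Q_0\theta-\{m\}^2\{2m-n+4\}\bigr)+4\{2m-n+4\}+\delta^2[m]^2\{n-2\}.
\end{multline*}
This is positive, because $Q_0$ contains the term $\{m\}^4$, and
$\{m\}^2\theta$ contains both monomials of $\{2m-n+4\}$. By \eqref{eq:floor}
and induction, $D_nf_n$ is positive.

Finally $\zeta=(1+\zeta^2)/x$, so $\zeta$ is a series in $1/x$ with nonnegative
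integer coefficients. Hence $\sigma_n$ is a combination of the
$\delta^{2n-2i}f_i$, $i\le n$, with nonnegative integer coefficients.
\end{proof}

\begin{remark}
Put $w=(T,T,T,T^{\pm1})$ and take the coefficient of $T^{4n-8}$. All terms
containing $\delta^2$ drop out. This gives the two $q$-Kishore theorems of
\cite{KS0}, for the Jackson and Hahn--Exton functions, written with symmetric
$q$-numbers.
\end{remark}

For arbitrary degrees we have no Riccati equation. We use instead a master
symmetry of the Toda lattice; see \cite{GH97} for the role of these flows in
Bochner's problem.

\begin{proof}[Proof of Theorem~\ref{thm:pos1}]
Consider the variation
\begin{equation}\label{eq:flow}
\begin{aligned}
\dot b_n&=b_n^2+(m+3)\lambda_{n+1}-(m-1)\lambda_n,\\
\dot\lambda_n&=\lambda_n\bigl((m+2)b_n-(m-2)b_{n-1}\bigr).
\end{aligned}
\end{equation}
The last factor is the even polynomial
$\varphi(m)=(m+2)\beta(m+1)-(m-2)\beta(m-1)$. Substitution shows that
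\eqref{eq:flow} is induced by $\dot p=2p\beta(1)$ and
\begin{align*}
\dot\beta(s)&=\beta(s)^2+\frac{\rho(s+1)-\rho(s-1)}{s}
+4p\,\frac{\beta(s)-\beta(1)}{s^2-1},\\
\dot\rho(s)&=\rho(s)\varphi(s)+p^2\,\frac{\varphi(s)-\varphi(0)}{s^2}.
\end{align*}
Here $\varphi(s)$ is twice the even part of $(s+2)\beta(s+1)$, and
$\rho(s+1)-\rho(s-1)$ is twice the odd part of $\rho(s+1)$. So $\dot p$ and the
coefficients of $\dot\beta,\dot\rho$ are polynomials with nonnegative integer
coefficients in the original parameters. Therefore the dot, extended as a
derivation with $\dot\nu=0$, preserves such polynomials.

Let $H$ be indexed by $n\ge0$, let $\Theta$ be the diagonal matrix with entries
$(m+1)^2/4$, and put
\[
Z=H^2+H\Theta H-\tfrac12(H^2\Theta+\Theta H^2).
\]
The matrix $Z$ is tridiagonal. Its entries $(n-1,n)$ and $(n,n-1)$ are those of
$H$ multiplied by $\dot\lambda_n/(2\lambda_n)$. Its diagonal entries are
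$\dot b_n$, except that $Z_{00}=\dot b_0+\nu\lambda_0$. Since
$\mu_k=(H^k)_{00}$, we get
\[
\sum_{i+j=k-2}(H^iZH^j)_{00}=\dot\mu_{k-1}+\nu\lambda_0\sum_{i+j=k-2}\mu_i\mu_j .
\]
On the left, the terms containing $\Theta$ telescope, and the sum equals
\[
(k-1)\mu_k+(\nu+3)(\mu_k-b_0\mu_{k-1}).
\]
With $k=n-2\ge1$ this reads
\begin{multline*}
(\nu+n)\sigma_n=\Bigl((\nu+3)\beta(\nu+2)+\frac{2p}{\nu+1}\Bigr)\sigma_{n-1}
+\dot\sigma_{n-1}\\
+\bigl(p^2+(\nu+1)^2\rho(\nu+1)\bigr)\sum_{i=2}^{n-2}\sigma_i\sigma_{n-i}.
\end{multline*}
As $D_2\sigma_2=1$, the theorem follows from \eqref{eq:floor} by induction.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:closure} covers the bases of the usual Askey and $q$-Askey
schemes. It does not cover sieved limits or the limit $q\to-1$.

\begin{problem}
Find the limits of the associated Askey--Wilson recurrence as $q$ tends to $0$
or to a root of unity other than $1$.
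\end{problem}

Theorem~\ref{thm:growth} needs no hypothesis on the zeros of $\lambda$, but the
classification in Theorem~\ref{thm:converse} does.

\begin{problem}
Classify the rational recurrences with $E(n)=o(n^2)$ for which $\lambda$ has
zeros on singular orbits. Which of them are Darboux transforms of
\eqref{eq:master}?
\end{problem}

\begin{problem}
Find a $q$-analogue of Theorem~\ref{thm:pos1} for arbitrary degrees, and a
model for the numerators in Theorem~\ref{thm:posq} which extends the
parallelogram polyominoes.
\end{problem}

\end{document}
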